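\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ot}{\otimes}
\newcommand{\ku}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\trid}{\triangleright}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Ac}{\mathcal A}
\newcommand{\uno}{\mathbf 1}
\newcommand{\pg}{\mathfrak p}
\newcommand{\yd}[1]{{}^{#1}_{#1}\mathcal{YD}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\FP}{\operatorname{FPdim}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{lema}{Lemma}[section]
\newtheorem{theorem}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
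\theoremstyle{definition}
\newtheorem{definition}[lema]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lema]{Remark}

\begin{document}

\title[Beyond pointed Hopf algebras]{New techniques for Hopf algebras\\ beyond the pointed case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd $n>1$ we construct a Hopf algebra of dimension $8n$ that is not Morita equivalent to any Hopf algebra whose coradical is a Hopf subalgebra. The construction rests on a twist which also shows that the order of the antipode is not a gauge invariant, answering a question of Etingof and Gelaki. In the opposite direction, every non-semisimple Hopf algebra of dimension $4p$, $p$ an odd prime, is pointed or has a pointed dual. This completes the classification in these dimensions.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection{}
The Lifting Method \cite{AS} reduces the classification of the finite-dimensional Hopf algebras whose coradical is a Hopf subalgebra to questions on Nichols algebras. The criteria of Andruskiewitsch and Fantino \cite{AF} belong to the pointed case of this program; see \cite{AHV,AAHLRV} for recent progress. The ultimate aim is to understand all finite-dimensional Hopf algebras, so one needs to know how far the method reaches.

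The condition on the coradical is not preserved by duality or by twisting. Both operations preserve the Drinfeld center, that is, they are Morita equivalences. Several families outside the original scope of the method have been brought back to it in this way; see \cite{AA}, which builds on \cite{AC}. This leads to the following question.

\begin{quote}\emph{Is every finite-dimensional complex Hopf algebra Morita equivalent to one whose coradical is a Hopf subalgebra?}\end{quote}

\subsection{}
The answer is negative. Recall that a finite tensor category has the \emph{Chevalley property} if tensor products of simple objects are semisimple. The comodules over a Hopf algebra have it exactly when the coradical is a Hopf subalgebra.

\begin{main}\label{th:morita}
For every odd $n>1$ there is a Hopf algebra $H_n$ of dimension $8n$ such that no finite tensor category Morita equivalent to $\Rep H_n$ has the Chevalley property. In particular, if a Hopf algebra is Morita equivalent to $H_n$, then its coradical is not a Hopf subalgebra and its Jacobson radical is not a Hopf ideal.
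\end{main}

By the classification in dimensions less than $24$, surveyed in \cite{BG}, $H_3$ has the least possible dimension. Theorem \ref{th:morita} may be compared with Nikshych's semisimple Hopf algebras that are not group-theoretical \cite{Ni}.

\subsection{}
Etingof and Gelaki \cite{EG} asked whether the order of the antipode of a finite-dimensional Hopf algebra is invariant under twisting. Negron and Ng \cite{NN} considered the same question for the traces of the powers of the antipode. They answered both affirmatively when the Jacobson radical is a Hopf ideal. The twist used to build $H_n$ shows that both answers are negative in general, already for pointed Hopf algebras over dihedral groups. Let $\mathbb D_n$ be the dihedral group of order $2n$.

\begin{main}\label{th:gauge}
For every odd $n>1$ there are a pointed Hopf algebra $L_n$ of dimension $16n$, with $G(L_n)\simeq\mathbb D_{2n}$, and a twist $J$ for $L_n$, such that the antipode $S$ of $L_n$ has order $4$ and the antipode $S_J$ of $L_n^J$ has order $4n$. Moreover $\Tr(S^4)=16n$ and $\Tr(S_J^4)=8n$.
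\end{main}

\subsection{}
Let $p$ be an odd prime. In view of Theorem \ref{th:morita} in dimension $8p$, it is natural to ask what happens in dimension $4p$. Cheng and Ng \cite{CN} proved that a non-semisimple Hopf algebra of dimension $4p$ with more than two group-likes is pointed, and obtained the classification for $p\le 11$. We remove the restriction on $p$.

\begin{main}\label{th:4p}
Let $H$ be a non-semisimple Hopf algebra of dimension $4p$, $p$ an odd prime. Then $H$ or $H^*$ is pointed.
\end{main}

The pointed ones are listed in \cite{AN} and the semisimple ones are known, see \cite{BG}; so the classification in dimension $4p$ is now complete. The case of two distinct prime factors, where every Hopf algebra is semisimple, was settled very recently in \cite{ZLY}.

\subsection{}
Theorems \ref{th:gauge}, \ref{th:morita} and \ref{th:4p} are proved in Sections \ref{sec:twist}, \ref{sec:center} and \ref{sec:schemes}. Several of the ideas have precedents. Our twist plays the role of an odd reflection, as the twists of quantum superalgebras in \cite{KT} do. The algebra $H_n$ is obtained from it by the device that gives the Kac--Paljutkin algebra from a twist of the Klein group. The proof of Theorem \ref{th:4p} adapts the counting argument of Hanaki and Uno for association schemes of prime order \cite{HU}. It also uses the rotation operators that define the higher Frobenius--Schur indicators \cite{KSZ}.

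\section{Notations and conventions}

We work over $\ku$. Hopf algebras and modules are finite-dimensional.

\subsection{Hopf algebras}\label{subsec:hopf}
Let $H$ be a Hopf algebra. We write $\Delta(h)=h_1\ot h_2$ and $h\trid m=h_1mS(h_2)$, and $\ad a$ for the conjugation by a unit $a$. For $f\in H^*$, set $f\rightharpoonup h=h_1f(h_2)$ and $h\leftharpoonup f=f(h_1)h_2$. The module given by $\beta\in G(H^*)$ is $\ku_\beta$, the trivial one is $\ku$, and $P(V)$ is the projective cover of $V$.

We use freely the following facts, see \cite{R}. The algebra $H$ is Frobenius, and is free over every Hopf subalgebra. It is semisimple if and only if $H^*$ is, if and only if $S^2=\id$, if and only if $\ku$ is projective. Also $\Ext^1_H(\ku,\ku)=0$, as $H^*$ has no non-zero primitive elements. If $\lambda\in H^*$ is a non-zero right integral and $g\in H$, $\alpha\in H^*$ are the distinguished group-likes, then
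\begin{gather}
\label{eq:integral} h_1\lambda(h_2)=\lambda(h)g,\qquad \lambda(ab)=\lambda\big(S^2(b\leftharpoonup\alpha)a\big),\\
\label{eq:radford} S^4(h)=g(\alpha\rightharpoonup h\leftharpoonup\alpha^{-1})g^{-1}.
\end{gather}
Moreover $S^2$ acts on the integrals in $H$ by $\alpha(g)^{\pm1}$, and $\lambda S=\lambda$ if $g=1$. A semisimple Hopf algebra of dimension $2$, $4$, $p$ or $2p$ is a group algebra or the dual of one \cite{Z,M}.

\begin{lema}\label{le:ng}\cite[Lemmas 1.1, 1.3, 1.4]{Ng}
Let $V$ be a simple $H$-module.
\begin{itemize}
\item[(i)] $\dim\soc P(V)=\dim V$. If $V$ is projective, then $V\simeq\ku_\alpha\ot V^{**}$.
\item[(ii)] If $\ku_\beta\ot V\simeq V$, then the order of $\beta$ divides $\dim V$.
\item[(iii)] Let $H$ be non-semisimple, $P$ projective, and $\varphi$ a linear automorphism of $P$ with $\varphi(hv)=S^2(h)\varphi(v)$. Then $\Tr\varphi=0$.\qed
\end{itemize}
\end{lema}

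A \emph{twist} for $H$ is an invertible $J=J^1\ot J^2\in H\ot H$ such that
$$(J\ot1)(\Delta\ot\id)(J)=(1\ot J)(\id\ot\Delta)(J),\qquad(\varepsilon\ot\id)(J)=(\id\ot\varepsilon)(J)=1.$$
Then $H^J$ is the algebra $H$ with coproduct $J\Delta(\cdot)J^{-1}$. Its antipode is $S_J=(\ad Q)\circ S$, where $Q=J^1S(J^2)$. Hence
\begin{equation}\label{eq:SJ}
S_J^2=\ad\big(QS(Q)^{-1}\big)\circ S^2 .
\end{equation}

\subsection{Yetter-Drinfeld modules and tensor categories}
Our reference is \cite{EGNO}. In a finite tensor category, projective and injective objects coincide, and they are stable under duals and under tensoring with any object. Morita equivalent categories have equivalent centers, and $\Zc(\Rep H)\simeq\yd H$.

Let $H_{\ad}\in\yd H$ be $H$ with the action $\trid$ and the coaction $\Delta$. For $Y\in\yd H$ there is a natural bijection
\begin{equation}\label{eq:adj}
\Hom_H(Y,\ku)\simeq\Hom_{\yd H}(Y,H_{\ad}),\qquad \psi\longmapsto\big(y\mapsto y_{(-1)}\psi(y_{(0)})\big).
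\end{equation}

\begin{lema}\label{le:injective}
If $X\in\yd H$ is projective as an $H$-module, then $H_{\ad}\ot X$ is projective in $\yd H$.
\end{lema}

\begin{proof}
By rigidity and \eqref{eq:adj}, $\Hom_{\yd H}(Y,H_{\ad}\ot X)\simeq\Hom_H(Y,X)$, and this is exact in $Y$.
\end{proof}

\section{A technique from twisting}\label{sec:twist}

In this section and the next, $n>1$ is an odd integer. We start from a well-known pointed Hopf algebra of rank one.

\begin{definition}
Let $A_n$ be the algebra generated by a central element $\gamma$ and by $u,x$, with relations
$$\gamma^n=1=u^2,\qquad ux=-xu,\qquad x^2=\gamma^2-\gamma^{-2}.$$
It is a Hopf algebra of dimension $4n$, with $\gamma$ and $u$ group-like and
$$\Delta(x)=x\ot\gamma+u\gamma^{-1}\ot x,\qquad S(x)=xu.$$
\end{definition}

Thus $S^2=\ad u$. As $n$ is odd, $c=\gamma+\gamma^{-1}$ is invertible. We set
$$\xi=c^{-1}x,\qquad J=1\ot1-\xi u\ot\xi,\qquad J'=1\ot 1+\xi u\ot\xi .$$

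\begin{lema}\label{le:J} The following hold.
\begin{itemize}
\item[(i)] $JJ'=J'J=2\Delta(c)(c\ot c)^{-1}$.
\item[(ii)] $J\Delta(\xi)=\xi\ot1+u\ot\xi$.
\item[(iii)] $J\Delta(x)=(x\ot\gamma^{-1}+u\gamma\ot x)J$.
\item[(iv)] $J$ is a twist, and $Q=J^1S(J^2)=2\gamma c^{-1}$.
\end{itemize}
\end{lema}

\begin{proof}
In this proof only, let $x_1=x\ot1$, $x_2=u\ot x$, $\gamma_1=\gamma\ot1$, $\gamma_2=1\ot\gamma$, $c_i=\gamma_i+\gamma_i^{-1}$ and $d_i=\gamma_i-\gamma_i^{-1}$. Then
$$x_1x_2=-x_2x_1,\qquad x_i^2=c_id_i,\qquad J=1-(c_1c_2)^{-1}x_1x_2.$$
So $JJ'=J'J=1+(c_1c_2)^{-1}d_1d_2$. Since $c_1c_2+d_1d_2=2\Delta(c)$, we get (i). Next,
\begin{align*}
J(\gamma_2x_1+\gamma_1^{-1}x_2)&=(c_1\gamma_2-\gamma_1^{-1}d_2)\,c_1^{-1}x_1+(c_2\gamma_1^{-1}+\gamma_2d_1)\,c_2^{-1}x_2,\\
(\gamma_2^{-1}x_1+\gamma_1x_2)J&=(c_1\gamma_2^{-1}+\gamma_1d_2)\,c_1^{-1}x_1+(c_2\gamma_1-\gamma_2^{-1}d_1)\,c_2^{-1}x_2.
\end{align*}
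The four parentheses on the right are all equal to $\gamma_1\gamma_2+\gamma_1^{-1}\gamma_2^{-1}=\Delta(c)$. This proves (ii) and (iii).

By (i), $J$ is invertible. By (ii), both sides of the twist equation are equal to
$$1\ot1\ot1-\xi u\ot\xi\ot1-\xi u\ot u\ot\xi-1\ot\xi u\ot\xi.$$
Finally $S(\xi)=\xi u$, so that $Q=1+\xi^2=1+(\gamma-\gamma^{-1})c^{-1}=2\gamma c^{-1}$.
\end{proof}

\begin{theorem}\label{th:twist}
Let $H$ be a Hopf algebra containing $A_n$ as a Hopf subalgebra. Then the antipode of $H^J$ satisfies $S_J^2=(\ad\gamma^2)\circ S^2$.
\end{theorem}

\begin{proof}
By Lemma \ref{le:J} (iv), $QS(Q)^{-1}=\gamma^2$. Now apply \eqref{eq:SJ}.
\end{proof}

\subsection{Application to dihedral groups}
It remains to embed $A_n$ in a Hopf algebra where $\gamma$ is not central. We use a lifting of an exterior algebra over a dihedral group, of the kind studied in \cite{FG}.

\begin{proof}[Proof of Theorem \ref{th:gauge}]
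Consider the Clifford algebra over $\ku\langle\gamma\rangle$ with generators $x,y$ and relations
$$x^2=\gamma^2-\gamma^{-2},\qquad y^2=\gamma^{-2}-\gamma^2,\qquad xy=-yx.$$
It has dimension $4n$. The Klein group $\langle u,\tau\rangle$ acts on it: $u$ fixes $\gamma$ and changes the signs of $x$ and $y$, while $\tau$ inverts $\gamma$ and interchanges $x$ and $y$. Let $L_n$ be the smash product. We declare $\gamma,u,\tau$ group-like and
$$\Delta(x)=x\ot\gamma+u\gamma^{-1}\ot x,\qquad\Delta(y)=y\ot\gamma^{-1}+u\gamma\ot y.$$
The relation $xy=-yx$ is preserved because $x\ot1$ and $u\ot x$ anticommute with $y\ot1$ and $u\ot y$. The remaining relations are those of $A_n$, their conjugates by $\tau$, and those giving the action of $\tau$; they are preserved too. So $L_n$ is a pointed Hopf algebra of dimension $16n$ containing $A_n$, and $G(L_n)=\mathbb D_n\times\Z/2\simeq\mathbb D_{2n}$.

Since $S^2=\ad u$, the order of $S$ is $4$. By Theorem \ref{th:twist}, $S_J^2=\ad(u\gamma^2)$. This automorphism fixes $\gamma$ and $u$, and sends $x\mapsto-x$, $y\mapsto-y$, $\tau\mapsto\gamma^4\tau$. It has order $2n$, so $S_J$ has order $4n$. Among the basis elements $x^ay^b\gamma^iu^j\tau^k$, the map $S_J^4$ fixes the $8n$ with $k=0$ and permutes the others without fixed points. Hence $\Tr(S_J^4)=8n$.
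\end{proof}

\begin{remark}
Passing to $L_n^*$, we see that the order of the antipode is not invariant under cocycle deformations either.
\end{remark}

\section{A technique from the Drinfeld center}\label{sec:center}

We first give an obstruction to the Chevalley property that depends only on the center.

\begin{theorem}\label{th:criterion}
Let $\Cc$ be a finite tensor category and $M\in\Zc(\Cc)$. We assume that
\begin{itemize}
\item[(H1)] $M$ is projective and $\FP M=2$;
\item[(H2)] $E=M\ot M^*$ is indecomposable;
\item[(H3)] there are subobjects $\uno\subset E'\subset E$ such that $E/E'\simeq\uno$ and $U=E'/\uno$ is simple.
\end{itemize}
Then $\Cc$ does not have the Chevalley property.
\end{theorem}

\begin{proof}
Suppose that it does, so that its semisimple objects form a fusion subcategory $\Cc_0$. The center of a fusion category is semisimple. Hence, by (H2), $\uno$ is not projective in $\Cc$.

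Let $d=\FP P(\uno)$. If $X,Y\in\Cc$ are simple, then
$$\dim\Hom(P(\uno)\ot X,Y)=[Y\ot X^*:\uno]=\delta_{X,Y},$$
so $P(X)=P(\uno)\ot X$. Therefore $\FP\Cc=d\,\FP\Cc_0$ and, by duality, $\FP P=d\,\FP(\soc P)$ for every projective $P\in\Cc$. Surjective tensor functors preserve projectivity \cite[\S6.1]{EGNO}, so $M$ and $E$ are projective in $\Cc$. By (H1), $d\le2$.

Let $\Dc$ be the category of objects of $\Cc$ endowed with a half-braiding with the objects of $\Cc_0$. It is the dual of $\Cc_0\boxtimes\Cc^{\rm op}$ with respect to the exact module category $\Cc$. The forgetful functor $F:\Zc(\Cc)\to\Dc$ is dual to the inclusion $\Cc_0\boxtimes\Cc^{\rm op}\subset\Cc\boxtimes\Cc^{\rm op}$. Hence $F$ is surjective and $\FP\Dc=\FP\Cc_0\,\FP\Cc$, see \cite[\S\S7.16, 7.17]{EGNO}. By \cite[Lemma 6.2.4]{EGNO}, the right adjoint $I$ of $F$ satisfies
$$\FP I(\uno)=\FP\Zc(\Cc)/\FP\Dc=d\le 2.$$
As $I(\uno)$ contains $\uno$, all its composition factors $\chi$ are invertible. Now $IF(E)\simeq E\ot I(\uno)$ is the direct sum of the injective objects $E\ot\chi$, and $\soc(E\ot\chi)=\chi$ by (H2). Since $U$ is simple and $\FP U=2$,
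\begin{equation}\label{eq:nohom}
\Hom_{\Dc}(FU,FE)\simeq\Hom_{\Zc(\Cc)}(U,IF(E))=0.
\end{equation}

Let $T$ be the socle of $E$ as an object of $\Cc$; then $\FP T=4/d\ge2$. If $Y\in\Cc_0$, then $\soc(E\ot Y)=T\ot Y$. Indeed $T\ot Y$ is semisimple, and a morphism from a simple object to $E\ot Y$ is adjoint to a morphism from a semisimple object to $E$, which lands in $T$. Likewise $\soc(Y\ot E)=Y\ot T$. So the half-braiding of $E$ with $\Cc_0$ restricts to $T$, and $T$ is a subobject of $FE$ that lies in the semisimple category $\Zc(\Cc_0)$. Write $T=\uno\oplus T'$ in $\Dc$, with $T'\ne0$.

The map $E\to E/E'$ vanishes on $T$, for otherwise $\uno$ would be a direct summand of $E$ in $\Cc$, hence projective. Thus $T'$ embeds in $FU$. Since $FE$ is injective, the inclusion $T'\to FE$ extends to $FU$. This contradicts \eqref{eq:nohom}.
\end{proof}

\subsection{The Hopf algebras $H_n$}
Let $\sigma$ be the algebra automorphism of $A_n$ given by
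$$\sigma(\gamma)=\gamma^{-1},\qquad\sigma(u)=u,\qquad\sigma(x)=\sqrt{-1}\,x.$$
It fixes the unit $uc/2$, and $\sigma^2=\ad(uc/2)$. So the following crossed product exists and has dimension $8n$.

\begin{definition}
Let $H_n=A_n\oplus zA_n$, where $za=\sigma(a)z$ for $a\in A_n$ and $z^2=uc/2$.
\end{definition}

\begin{lema}\label{le:Hn}
$H_n$ is a Hopf algebra containing $A_n$, with $\Delta(z)=(z\ot z)J$ and $\varepsilon(z)=1$. Its antipode satisfies $S^2=\ad(u\gamma^{-1})$.
\end{lema}

\begin{proof}
As $J$ commutes with $\gamma\ot\gamma$ and $u\ot u$, Lemma \ref{le:J} (iii) gives $(\sigma\ot\sigma)(J\Delta(a)J^{-1})=\Delta(\sigma(a))$ for $a\in A_n$. That is, $\Delta(z)\Delta(a)=\Delta(\sigma(a))\Delta(z)$. Also $J(z\ot z)=(z\ot z)J'$, so by Lemma \ref{le:J} (i)
$$\Delta(z)^2=(z^2\ot z^2)J'J=\tfrac12(u\ot u)\Delta(c)=\Delta(z^2).$$
Thus $\Delta$ is an algebra map, and clearly so is $\varepsilon$. They define a bialgebra structure because $J$ is a twist. Extend the antipode of $A_n$ by $S(za)=S(a)Q^{-1}z^{-1}$. Then
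$$(\id*S)(za)=zJ^1a_1S(a_2)S(J^2)Q^{-1}z^{-1}=\varepsilon(a),$$
and in finite dimension this suffices for $S$ to be an antipode. Finally, $S^2(z)=S(Q^{-1}z^{-1})=zQS(Q)^{-1}=z\gamma^2=\gamma^{-1}z\gamma$.
\end{proof}

The central idempotent $\frac1n\sum_i\gamma^i$ cuts out the direct factor
$$B=\ku[x]/(x^2)\rtimes\langle z\rangle,\qquad z^2=u,$$
of $H_n$. A $B$-module is projective if and only if it is free over $\ku[x]/(x^2)$. In particular $H_n$ is not semisimple.

\begin{lema}\label{le:M}
$M=\ku\,u\gamma\oplus\ku\,ux$ is a direct summand of $(H_n)_{\ad}$ in $\yd{H_n}$, and it is projective as an $H_n$-module.
\end{lema}

\begin{proof}
Let $e(h)$ be the coefficient of $1$ in $h$ with respect to the basis $\gamma^iu^jx^kz^l$. The algebra $H_n$ is graded by the parities of $k$ and $l$, and is free over $\ku\langle\gamma,u\rangle$. Hence $8n\,e$ is the regular character, so $e$ is a trace. Put $\psi(m)=e(u\gamma^{-1}m)$. By Lemma \ref{le:Hn},
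$$\psi(h\trid m)=e\big(S(h_2)u\gamma^{-1}h_1m\big)=e\big(S(h_2)S^2(h_1)u\gamma^{-1}m\big)=\varepsilon(h)\psi(m).$$
By \eqref{eq:adj}, $\Phi(m)=m_1\psi(m_2)$ is an endomorphism of $(H_n)_{\ad}$. It vanishes on $zA_n$. For $a\in\langle\gamma,u\rangle$ we have $\Phi(a)=\delta_{a,u\gamma}\,a$ and $\Phi(ax)=\delta_{a,u}\,ax$. So $\Phi$ is a projection onto $M$.

Now $\gamma$ acts trivially on $M$, and $x\trid u\gamma=2xu\neq0$. So $M$ is a $B$-module, free over $\ku[x]/(x^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:morita}]
The hypotheses of Theorem \ref{th:criterion} are preserved by tensor equivalences of centers, so it suffices to check them for $M\in\yd{H_n}$.

(H1). By Lemmas \ref{le:injective} and \ref{le:M}, $E=M\ot M^*$ is projective in $\yd{H_n}$. So is $M$, being a direct summand of $E\ot M$.

(H3). The coevaluation gives a monomorphism $\ku\to E$. The braiding followed by the evaluation gives an epimorphism $E\to\ku$, with kernel $E'$. Their composition is zero because $\ku$ is not projective. The composition factors of the comodule $M$ have degrees $u\gamma$ and $\gamma^{-1}$, so those of $U=E'/\ku$ have degrees $u\gamma^{2}$ and $u\gamma^{-2}$.

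If $U$ were not simple, there would be a one-dimensional Yetter-Drinfeld module of degree $a=u\gamma^{2}$. Its character $\beta$ would satisfy
$$h_1a\,\beta(h_2)=\beta(h_1)\,ah_2,\qquad h\in H_n.$$
Since $x$ anticommutes with $u$, $\beta(x)=0$. Taking $h=z$ we would get $za=az$, which is false as $\gamma^4\ne1$.

(H2). Every non-zero direct summand of $E$ is projective over $H_n$, so it has dimension at least $2$. If $E$ were decomposable, then by (H3) one summand would have only trivial composition factors. On it $u$ would act trivially, hence $x$ would act by $0$, and it would not be projective.
\end{proof}

\section{A technique from association schemes}\label{sec:schemes}

The goal of this section is Theorem \ref{th:4p}. We shall use the next result.

\begin{theorem}\cite{CN}\label{th:CN}
A non-semisimple Hopf algebra of dimension $4p$, $p$ an odd prime, with more than two group-like elements is pointed.\qed
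\end{theorem}

\emph{We assume from now on that $\dim H=4p$, that $H$ is not semisimple and that neither $H$ nor $H^*$ is pointed,} and we look for a contradiction. Let $\Gamma=G(H^*)$. By Theorem \ref{th:CN} and duality, we may suppose that
\begin{equation}\label{eq:groups}
|G(H)|\le|\Gamma|\le2.
\end{equation}
By \eqref{eq:radford}, $S^8=\id$; and $S^4=\id$ if $\Gamma$ is trivial.

\subsection{The projective cover of the trivial module}
Let $\Lambda\subset H^*$ be the ring spanned over $\Z$ by the characters $\chi_V$ of the simple $H$-modules. We set
$$e=\frac1{|\Gamma|}\sum_{\beta\in\Gamma}\beta,\qquad\Ac=e(\ku\Lambda)e,$$
and fix a prime $\pg$ of the ring of algebraic integers above $p$. Note that $\dim eH^*=4p/|\Gamma|$.

\begin{lema}\label{le:ranks} The following hold.
\begin{itemize}
\item[(i)] The trace of the left multiplication by $\chi\in\Lambda$ on $H^*$ lies in $4p\Z$.
\item[(ii)] If $f\in H^*$ is an idempotent with $S(f)=f$, then $4/|\Gamma|$ divides $\dim fH^*$.
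\end{itemize}
\end{lema}

\begin{proof}
(i). Let $\vartheta\in H$ be the regular character of $H^*$. Then $\vartheta^2=4p\,\vartheta$. The trace of $\chi_V$ on $H^*$ is $\chi_V(\vartheta)$, which is $4p$ times the rank of the idempotent $\vartheta/4p$ on $V$.

(ii). As $H^*$ is Frobenius, $fH^*$ and $P=H^*f$ have the same dimension. By Lemma \ref{le:ng} (iii), $S^2$ has trace $0$ on $P$. Its eigenvalues are fourth roots of $1$, so $\dim P$ is even.

Assume that $\Gamma$ is trivial. Then $P=P_+\oplus P_-$, where $S^2=\pm\id$ on $P_\pm$ and $\dim P_+=\dim P_-$. Let $\mu$ be a non-zero integral on $H^*$, so that $\mu S=\mu$ and $\mu(ab)=\mu(S^2(b)a)$. The form $(a,b)=\mu(S(a)b)$ on $P$ is $S^2$-invariant. It is non-degenerate, since $S(P)=fH^*$ and $\mu(fab)=\mu(ab)$ for $a\in H^*$, $b\in P$. Also $(b,a)=(a,S^2(b))$. Hence $P_-$ is symplectic, and $4$ divides $\dim P$.
\end{proof}

For $f=1$, the last conclusion is known; see \cite[Lemma 3.2]{BYZ}.

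\begin{lema}\label{le:local}
All the eigenvalues of $e\chi_Ve$ in $\Ac$ are congruent to $\dim V$ modulo $\pg$.
\end{lema}

\begin{proof}
Let $\Ac_p=e(\Z_{(p)}\Lambda)e$, and let $\overline\Ac$ be the quotient of $\Ac_p/p\Ac_p$ by its radical. The dimension determines a simple factor $\mathbb F_p$ of $\overline\Ac$. It suffices to show that there is no other one.

Suppose there is. Take $y\in\Ac_p$ whose image in $\overline\Ac$ is the unit of that factor $\mathbb F_p$. This image is fixed by $S$. As $S^8=\id$, we can average and assume that $S(y)=y$. The eigenvalues of $y$ in $\Ac$ are congruent to $0$ or $1$ modulo $\pg$, and both cases occur. Let $f\in y\ku[y]$ be the spectral idempotent of the eigenvalues congruent to $1$, and let $r=\dim fH^*$. Then $S(f)=f$ and $0<r<4p/|\Gamma|$. Modulo $\pg$, $r$ is the trace of $y$ on $H^*$. By Lemma \ref{le:ranks}, both $p$ and $4/|\Gamma|$ divide $r$, a contradiction.
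\end{proof}

The group $\Gamma\times\Gamma$ acts on the simple $H$-modules by tensoring on both sides. We call its orbits \emph{double cosets}. One of them is $\Gamma$; let $d$ be the number of the others. The next lemma follows the argument of \cite{HU}.

\begin{lema}\label{le:count}
There are numbers $u_D>0$, indexed by the double cosets $D\neq\Gamma$, such that $2u_D\in\Z$, $u_D\in\Z$ if $|D|\le2$, and
\begin{equation}\label{eq:count}
\sum_{D\ne\Gamma}w(D)\le4d,\qquad\text{where } w(D)=u_D\sum_{V\in D}\dim P(V).
\end{equation}
\end{lema}

\begin{proof}
The elements $b_D=e\chi_Ve/\dim V$, $V\in D$, form a basis of $\Ac$. In this basis the multiplication by $b_D$ is a stochastic matrix, so its eigenvalues have modulus at most $1$. If they are all equal to $1$, then the trace forces this matrix to be the identity, and $D=\Gamma$.

Let $t$ be the sum of the irreducible characters of $\Ac$ other than the dimension, and let $\delta=t(e)$. Then $\delta\le\dim\Ac-1=d$. By Galois invariance, $t$ is rational on $e\Lambda e$. Define $u_D\in\mathbb Q$ by
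$$t(e\chi_Ve)=\delta\dim V-p\,u_D,\qquad V\in D.$$
By the previous paragraph, $u_\Gamma=0$ and $u_D>0$ for $D\ne\Gamma$. By Lemma \ref{le:local}, $u_D\in\Z_{(p)}$.

The non-zero eigenvalues of $e\chi_Ve$ are those of $e\chi_V$, and also those of $\chi_Ve$. As $2e\in\Lambda$, we get $2u_D\in\Z$. If $|D|\le2$, then $e\chi_V=\chi_V$, or $\chi_Ve=\chi_V$, or $e$ commutes with $\chi_V$. In each case the eigenvalues are algebraic integers, and $u_D\in\Z$.

The regular character $\chi_H=\sum_V\dim P(V)\,\chi_V$ spans the block of $\Ac$ that corresponds to the dimension. Hence $0=t(\chi_H)=4p\delta-p\sum_Dw(D)$, and \eqref{eq:count} follows.
\end{proof}

\begin{prop}\label{prop:cover}
$|\Gamma|=2$, and $H^*$ contains Sweedler's $4$-dimensional Hopf algebra as a Hopf subalgebra which is a direct summand of the coalgebra $H^*$.
\end{prop}

\begin{proof}
We claim that all composition factors of $P(\ku)$ have dimension $1$. We consider two cases.

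\emph{CASE (I): some double coset $D\ne\Gamma$ consists of a single projective module $V$, and $\dim V\le3$.}

If $|\Gamma|=2$, then $\dim V=2$ by Lemma \ref{le:ng} (ii). The injective module $V\ot V^*$ contains both one-dimensional modules, hence also their injective hulls. So $\dim P(\ku)=2$ and the claim holds.

If $\Gamma$ is trivial, we argue as in \cite[Lemma 4.5]{E}. By Lemma \ref{le:ng} (i) and (iii), $S^2$ is implemented on $V$ by an involution $\varphi$ of trace $0$; so $\dim V=2$. In $V\ot V^*=\End V$, consider the subquotient module
$$W=\{a:\Tr(\varphi a)=0\}/\ku\id.$$
On $W$, $S^2$ is implemented by $\ad\varphi$, which acts as $-\id$. So the Hopf subalgebra $K$ of $H^*$ generated by the matrix coefficients of $W$ has $S^2=\id$. Thus $K$ is semisimple and $K\neq H^*$. Its dimension is not $2$, $4$, $p$ or $2p$, because $G(K)$ is trivial. Hence $K=\ku$. So the projective module $\End V$ has only trivial composition factors, and the claim holds.

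\emph{CASE (II): there is no such double coset.}

Let $V\in D\ne\Gamma$. By Lemma \ref{le:count}, $w(D)\ge\dim P(V)$, and $w(D)\ge2\dim P(V)$ if $|D|\geq 2$. If $V$ is not projective, then $\dim P(V)\ge2\dim V\ge4$ by Lemma \ref{le:ng} (i). So $w(D)\ge4$ in all cases, and \eqref{eq:count} forces $w(D)=4$. Therefore either $V$ is projective, or $P(V)$ has exactly two composition factors, both of dimension $2$. Thus $P(V)$ has no one-dimensional composition factor. Since $P(\ku)$ has a one-dimensional socle, $\Hom_H(P(V),P(\ku))=0$. The claim is proved.

\smallbreak
As $\Ext^1_H(\ku,\ku)=0$ and $\ku$ is not projective, the claim implies that $|\Gamma|=2$. It also implies that the modules with only one-dimensional composition factors form a sum of blocks. Their matrix coefficients span a pointed Hopf subalgebra of $H^*$, which is a direct summand as a coalgebra. It is not semisimple and its group has order $2$, so it contains Sweedler's algebra. It is not $H^*$, so its dimension is $4$.
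\end{proof}

\subsection{Biproducts over Sweedler's algebra}
By Proposition \ref{prop:cover}, there is a Hopf algebra map $\pi$ from $H$ onto Sweedler's algebra, which is the projection onto the block of the trivial module. This block contains the integrals of $H$, so $S^2$ acts on them by $-1$. Hence the distinguished group-likes satisfy $\alpha(g)=-1$, and both have order $2$.

So \eqref{eq:groups} also holds for $H^*$. Applying Proposition \ref{prop:cover} to $H^*$, we get a decomposition of coalgebras $H=T\oplus C$, where $T$ is generated by $g$ and an element $x$ with
$$x^2=0,\qquad gx=-xg,\qquad\Delta(x)=x\ot1+g\ot x.$$
The module $P(\ku)$ is projective over $T$, so $\pi(x)\ne0$ and $\pi|_T$ is an isomorphism. We may thus regard $\pi$ as a Hopf projection $H\to T$. Let
$$R=\{h\in H:h_1\ot\pi(h_2)=h\ot1\}.$$
This is a subalgebra of dimension $p$ and a Yetter-Drinfeld submodule of $H_{\ad}$, and the multiplication $R\ot T\to H$ is bijective \cite{R}.

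\begin{lema}\label{le:S4}
$S^4=\id$.
\end{lema}

\begin{proof}
It suffices to prove this on $R$. Let $X=H\ot_T\ku$, and let $\varphi$ be the automorphism of $X$ induced by $S^2$. The natural bijection $R\to X$ carries $S^2$ to $\varphi$, and the adjoint action of $T$ to the action of $T$ on $X$. The involution $\varphi^2$ commutes with $T$. Every $T$-module is a direct sum of one-dimensional and projective ones. So there is a $\varphi^2$-stable decomposition of $T$-modules $X=X_0\oplus F$, with $xX_0=0$ and $F$ projective.

\emph{CASE (I): $F=0$.} Then $x\trid R=0$. The Yetter-Drinfeld condition for $R$ over $T$, applied to $x$, becomes
$$x\,r_{(-1)}\ot r_{(0)}=(g\trid r)_{(-1)}\,x\ot(g\trid r)_{(0)},\qquad r\in R.$$
Let $\nu\in T^*$ satisfy $\nu(x)=\nu(gx)=1$. Then $\nu(xh)=\alpha(h)$ and $\nu(hx)=\varepsilon(h)$ for $h\in T$. Applying $\nu\ot\id$, we get $r\leftharpoonup\alpha=grg$. Since $\alpha\rightharpoonup r=r$, \eqref{eq:radford} gives $S^4(r)=r$.

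\emph{CASE (II): $F\ne0$.} For $k=2^j$, let $C_k=\ku\ot_HX^{\ot k}$. In the coinvariants of a tensor product one has $hv\ot w=v\ot S(h)w$, and these relations define them. Hence the rotation
$$v_1\ot\dots\ot v_k\longmapsto\varphi^{-1}(v_k)\ot v_1\ot\dots\ot v_{k-1}$$
induces an operator $\rho$ on $C_k$, and $\rho^{-k}$ is the diagonal action of $\varphi$. So the $(-1)$-eigenspace of $\varphi^2$ on $C_k$ is the sum of the eigenspaces of $\rho$ for the primitive $4k$-th roots of $1$.

All these data are defined over a finitely generated field $K$ that does not depend on $k$. Thus the dimension of that eigenspace is divisible by $[K(\zeta_{4k}):K]$, where $\zeta_{4k}$ is such a root. This degree is a power of $2$ that tends to infinity with $j$. We conclude that
\begin{equation}\label{eq:limit}
\Tr(\id|C_k)-\Tr(\varphi^2|C_k)\longrightarrow0\quad\text{in }\Z_2,\quad\text{as }j\to\infty,
\end{equation}
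where $\Z_2$ is the ring of $2$-adic integers.

We compute these traces. Let $\theta\in\{\id,\varphi^2\}$ and $m=k-1$. Then $C_k\simeq\ku\ot_TX^{\ot m}$, compatibly with $\theta$. For a projective $T$-module $P$ with a commuting action of $\theta$, set $\omega(P)=\Tr(\theta g|P/xP)$. Then
$$\Tr(\theta|\ku\ot_TP)=\tfrac14\Tr(\theta|P)+\tfrac12\omega(P).$$
Filtering by one-dimensional modules, we see that
$$\omega(Y\ot P\ot Y')=\Tr(\theta g|Y)\,\omega(P)\,\Tr(\theta g|Y').$$
Put $t=\Tr(\theta|X)$, $t_0=\Tr(\theta|X_0)$ and $t_1=\Tr(\theta g|X_0)$; these are odd integers. We expand $(X_0\oplus F)^{\ot m}$. Since $\Tr(\theta g|F)=0$, only the summands with exactly one factor $F$ contribute to $\omega$. Therefore
$$4\Tr(\theta|C_k)=t^m+t_0^m+2t_1^m+2m\,t_1^{m-1}\omega(F).$$
As $j\to\infty$, this converges in $\Z_2$ to the rational number
\begin{equation}\label{eq:value}
\frac1t+\frac1{t_0}+\frac2{t_1}-\frac{2\omega(F)}{t_1^2}.
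\end{equation}
By \eqref{eq:limit}, this number is the same for both choices of $\theta$. Since $F\ne0$, we have $|t_0|,|t_1|<p$, so $p$ divides the denominator of \eqref{eq:value} if and only if it divides $t$. For $\theta=\id$ we have $t=p$. Hence $\Tr(\varphi^2|X)=\pm p$. As $\varphi^2$ fixes $1\ot1$, it is the identity.
\end{proof}

\begin{lema}\label{le:normal}
$h\trid x=\alpha(h)x$ for all $h\in H$.
\end{lema}

\begin{proof}
This is clear for $h\in T$. By Lemma \ref{le:S4} and \eqref{eq:radford}, $h_1g\,\alpha(h_2)S(h_3)=\alpha(h)g$ for all $h\in H$. Hence
$$(\id\ot\pi)\Delta(h\trid x)=(h\trid x)\ot1+\alpha(h)\,g\ot x,$$
that is,
\begin{equation}\label{eq:modR}
h\trid x-\alpha(h)x\in R.
\end{equation}
So $N=R\oplus\ku x$ is a Yetter-Drinfeld submodule of $H_{\ad}$.

The right integral $\lambda$ vanishes on $C$ and restricts to a non-zero right integral on $T$. So $\lambda(1)=0$, and we may assume that $\lambda(x)=1$. As $R$ is a left coideal, $R=\ku1\oplus(R\cap C)$; thus $\lambda(R)=0$. By \eqref{eq:integral} and Lemma \ref{le:S4},
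$$\lambda(h\trid m)=\alpha(h_3)\,\lambda\big(S^{3}(h_2)h_1m\big)=\alpha(h)\lambda(m),\qquad h,m\in H.$$

Define $\psi:N\to\ku$ by $\psi(m)=\lambda(mx)$; then $\psi(1)=1$ and $\psi(x)=0$. For $r\in R$, \eqref{eq:modR} and $\lambda(R)=0$ give
$$\psi(h\trid r)=\lambda\big(h_1\trid(r\,(S(h_2)\trid x))\big)=\alpha(h_1)\alpha(S(h_2))\lambda(rx)=\varepsilon(h)\psi(r).$$
So $R'=R\cap\ker\psi$ is an $H$-submodule. The module $N/R'$ has composition factors $\ku$ and $\ku_\alpha$, so $H$ acts on it through $\pi$. It follows that $h\trid x-\alpha(h)x\in R'$ for all $h$, and that $\psi$ is $H$-linear on $N$.

By \eqref{eq:adj}, the map $\Phi:N\to H_{\ad}$, $\Phi(m)=m_1\psi(m_2)$, is $H$-linear. Clearly $\Phi(x)=x$. The first identity in \eqref{eq:integral}, applied to $rx$, gives $\Phi(r)=\psi(r)1$ for $r\in R$. So $\Phi(R')=0$, and $h\trid x=\Phi(h\trid x)=\alpha(h)x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:4p}]
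By Lemma \ref{le:normal}, $hx=x(h\leftharpoonup\alpha)$ for all $h\in H$. So $xH$ is a Hopf ideal of square zero. The quotient $\overline H=H/xH$ has dimension $2p$, because $H$ is free over $T$. It is semisimple, because $P(\ku)/xP(\ku)=\ku$ is projective over it. Like $H$, it has exactly two one-dimensional modules. Hence $\overline H\simeq\ku\mathbb D_p$.

In particular $\overline H$ is cocommutative. Then \eqref{eq:radford} and Lemma \ref{le:S4} show that the image of $g$ is central in $\mathbb D_p$, hence trivial. This contradicts $\alpha(g)=-1$.
\end{proof}

\end{document}
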